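\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\Op}{\mathop{\rm Op}}

\title{\bf Spectral asymptotics for multifractional Gaussian processes with a rough Hurst function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multifractional and multifractal Brownian motions with a measurable Hurst function. We give a necessary and sufficient condition for Weyl's formula, and find the spectral asymptotics whenever it is regularly varying. We determine the moduli of continuity that guarantee Weyl's formula, and obtain the optimal remainder in the H\"older classes. The upper and lower logarithmic $L_2$-small ball constants are computed without any regularity assumption.
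\end{abstract}

\section{Introduction}

The distribution of the $L_2$-norm of a centered Gaussian process is determined by the eigenvalues of its covariance operator, so small ball problems in $L_2$ lead to spectral asymptotics; see the survey \cite{NP}. For the fractional Brownian motion, the leading term was found in \cite{Bron}, see also \cite{NN}, and the second term in \cite{CK}.

We consider two processes on $[0,1]$ whose Hurst index depends on time. Put $c(H)=(\Gamma(2H+1)\sin\pi H)^{1/2}$. The {\it multifractional Brownian motion} (mBM), see \cite{PV}, \cite{BJR}, is
$$
W^{H(\cdot)}(x)=\frac{c(H(x))}{\sqrt{2\pi}}\int_{\mathbb R}\frac{e^{ix\xi}-1}{|\xi|^{H(x)+\frac12}}\,dW(\xi).
$$
The {\it multifractal Brownian motion} (mfBM), see \cite{RS}, is defined for $H>\frac12$ by $X^{H(\cdot)}(x)=\int_0^xK(x,y,H(x))\,dW(y)$, where
$$
K(x,y,H)=\frac{c(H)}{\Gamma(H-\frac12)}\,y^{\frac12-H}\int_y^x(z-y)^{H-\frac32}z^{H-\frac12}\,dz .
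$$

Karol and Nazarov \cite{KN}, using \cite{K20}, proved Weyl's formula for both processes with a logarithmic relative remainder. They assume that $H$ is H\"older continuous, that near the set of its minima it is close to a function smooth off this set, and that the measure of its sublevel sets varies regularly. The last condition excludes a natural example with the minimum on the Cantor set. Karol \cite{K22} later gave conditions for Weyl's formula in terms of multipliers of integral operators, also with applications to small balls. Related order estimates for entropy numbers are due to Lifshits and Linde \cite{LL}.

Here $H$ is only measurable. We show that the spectrum is governed by the least number $n(t)$ of intervals $I$ with $\int_I|I|^{2H(x)}dx\le t^{-2}$ needed to cover $[0,1]$. This gives a criterion for Weyl's formula, and the correct asymptotics in cases where that formula is false. Weyl's formula holds if the modulus of continuity of $H$ is $o(1/\log\frac1r)$, and no weaker condition on the modulus suffices. For H\"older functions we remove all the additional assumptions of \cite{KN} and find the exact order of the remainder.

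Partitions of this kind go back to Birman and Solomyak \cite{BS67}. They are commonly used to find the order of growth of a counting function, see, e.g., \cite{KeN}. To get the exact constant we combine them with the classical Hadamard and Golden--Thompson inequalities. The remainder is estimated by comparison with Hill's equation, and the counterexamples use the familiar opening of a spectral gap by a periodic perturbation.

Section \ref{S2} contains the spectral theorems, which are proved in Sections \ref{S3} and \ref{S4}. Small ball probabilities and examples are treated in Section \ref{S5}. Auxiliary facts are placed in the Appendix.

Positive constants are denoted by $C$ and $c$. We write $|I|$ for Lebesgue measure, $\langle f\rangle_I$ for the mean of $f$ over $I$, and $\|A\|_p$ for the Schatten (quasi)norm.

\section{The operators and their singular values}\label{S2}

Define $\mathbb T:L_2(\mathbb R)\to L_2(0,1)$ and $\mathbb S:L_2(0,1)\to L_2(0,1)$ by
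$$
\mathbb Tf(x)=\frac{c(H(x))}{\sqrt{2\pi}}\int_{\mathbb R}\frac{e^{ix\xi}-1}{|\xi|^{H(x)+\frac12}}f(\xi)\,d\xi,\qquad
\mathbb Sf(x)=\int_0^xK(x,y,H(x))f(y)\,dy.
$$
The mBM and the mfBM are the real centered Gaussian processes with covariance operators $\mathbb{TT}^*$ and $\mathbb{SS}^*$. The letter $\mathbb K$ stands for either $\mathbb T$ or $\mathbb S$.

Throughout, $H$ is measurable and $0<H_{min}\le H(x)\le H_{max}<1$, where $H_{min}$ is the essential infimum. For $\mathbb S$ we require $H_{min}>\frac12$. Set
$$
m(x)=H(x)+\tfrac12,\quad \mm=H_{min}+\tfrac12,\quad h(x)=H(x)-H_{min},\quad {\bf D}=\{h=0\},
$$
$$
\mathfrak c=\frac{c(H_{min})^{1/\mm}}{\pi},\qquad \gamma=\frac{\pi\mathfrak c}{\sin\frac{\pi}{2\mm}}.
$$
For a compact operator $A$ with singular values $s_j(A)$ let
$$
\cN(t,A)=\#\{j: s_j(A)>1/t\},\qquad \cF(A)=\log\det(1+A^*A).
$$
We abbreviate $\cN(t)=\cN(t,\mathbb K)$ and $F(t)=\cF(t\mathbb K)$. {\it Weyl's formula} is the relation $\cN(t)\sim\cW(t)$, $t\to\infty$, where
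$$
\cW(t)=\frac1\pi\int_0^1k_t(x)\,dx,\qquad k_t(x)=\big(c(H(x))\,t\big)^{1/m(x)}.
$$
Put $V(t)=\int_0^1t^{1/m(x)}dx$. For each $\delta>0$, the set $\{h>\delta\}$ contributes $o(V)$ to both integrals. Hence $\cW\sim\mathfrak cV$, and $V$ varies regularly with index $1/\mm$.

For an interval $I\subset[0,1]$ put
$$
J(I)=\int_I|I|^{2H(x)}\,dx,
$$
and let $n(t)$ be the least number of intervals in a partition of $[0,1]$ such that $t^2J(I)\le1$ for each of them.

\begin{Theorem}\label{T1}
\begin{enumerate}
\item The function $\cN$ varies regularly if and only if $n$ does, and in this case
$$
\cN(t)\sim\mathfrak c\,n(t),\qquad t\to\infty.
$$
In particular, Weyl's formula holds if and only if $n(t)\sim V(t)$.
\item For every regularly varying function $\Phi$ of index $1/\mm$,
$$
\limsup_{t\to\infty}\frac{F(t)}{\Phi(t)}=\gamma\limsup_{t\to\infty}\frac{n(t)}{\Phi(t)}.
$$
If this quantity is finite, the same equality holds for the lower limits.
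\end{enumerate}
\end{Theorem}

Let $\omega_H(r)=\sup_{|x-y|\le r}|H(x)-H(y)|$.

\begin{Corollary}\label{C1}
Each of the following conditions, as $r\to0$, implies Weyl's formula:

{\rm(a)} $\omega_H(r)\log\frac1r\to0$;

{\rm(b)} $|{\bf D}|>0$;

{\rm(c)} $\int_0^{1-r}|H(x+r)-H(x)|\,dx=O(r^\beta)$ for some $\beta>0$.
\end{Corollary}

By a {\it modulus} we mean a positive nondecreasing function $\omega$ on $(0,\infty)$ such that $\omega(+0)=0$ and $\omega(r)/r$ is nonincreasing. We write $H\in{\cal C}^\omega$ if $\omega_H\le C\omega$.

\begin{Theorem}\label{T2}
Let $H\in{\cal C}^\omega$, where
\begin{equation}\label{om}
\lim_{r\to0}\omega(r)\log\tfrac1r=0,\qquad \omega(r)r^{-\beta}\ \mbox{is nonincreasing for some }\beta\in(0,1).
\end{equation}
Then
$$
\cN(t)=\cW(t)+O(R(t)),\qquad R(t)=\log t\int_0^1k_t(x)\,\omega\big(1/k_t(x)\big)\,dx.
$$
In particular, if $H$ is H\"older continuous with exponent $\beta\in(0,1)$, then
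$$
\cN(t)=\cW(t)+O\Big(\log t\int_0^1t^{(1-\beta)/m(x)}dx\Big).
$$
\end{Theorem}

\begin{Theorem}\label{T3}
Fix a modulus $\omega$ and an admissible value of $H_{min}$.
\begin{enumerate}
\item If (\ref{om}) holds, then $\limsup\,(\cN-\cW)/R>0$ for some $H\in{\cal C}^\omega$.
\item If $\limsup_{r\to0}\omega(r)\log\frac1r>0$, then for some $H\in{\cal C}^\omega$
$$
\limsup\cN/\cW>1\qquad\mbox{and}\qquad\limsup\cN/(\mathfrak c\,n)>1.
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}\rm
\begin{enumerate}
\item Thus Weyl's formula holds throughout ${\cal C}^\omega$ exactly when $\omega(r)\log\frac1r\to0$. Also, regular variation cannot be omitted from part 1 of Theorem \ref{T1}. In Example 2 below, $\cN\sim\mathfrak c\,n$ holds while Weyl's formula fails.
\item A power remainder requires keeping $c(H(x))$ under the integral. For $H(x)=\frac12+\frac x4$, Laplace's method gives $\cW/(\mathfrak cV)-1\asymp1/\log t$. So the power estimate mentioned in \cite[Remark 1]{KN} should be read with $\cW$ in place of $\mathfrak cV$.
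\item For Lipschitz $H$, Theorem \ref{T2} gives the remainder $O(t^p)$ for every $p>0$. We do not claim optimality at this endpoint.
\end{enumerate}
\end{Remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

We cut $\mathbb K$ into periodic operators on short intervals and freeze their order. Their determinants are then bounded from above by means of a coarse partition, and from below by means of a fine one.

\subsection{Partitions}

The function $J$ is continuous and increases under inclusion. Therefore $n(t)$ is attained by the partition $\cP(t)$ built from left to right so that $t^2J(I)=1$ for all intervals except perhaps the last. We call intervals with $t^2J(I)=1$ {\it complete}. Since $|I|^3\le J(I)\le|I|^{2\mm}$, all intervals of $\cP(t)$ have length at most $t^{-2/3}$, and complete ones have length at least $t^{-1/\mm}$.

\begin{Lemma}\label{Ln}
\begin{enumerate}
\item $n(t)\le t^{1/\mm}+1$ and $\liminf n/V\ge1$. In particular, $n(t)=t^{1/\mm+o(1)}$.
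\item If $\limsup_{r\to0}\omega_H(r)\log\frac1r\le\epsilon\le1$, then $\liminf V/n\ge1-C\epsilon^2$ with an absolute constant $C$.
\item Under each condition of Corollary \ref{C1}, $n\sim V$.
\end{enumerate}
\end{Lemma}

\textbf{Proof.} On $I\in\cP(t)$ put $\rho(x)=t^2|I|^{2m(x)}$. Then $\langle\rho\rangle_I\le1$ and $\int_It^{1/m}dx=\langle\rho^{1/2m}\rangle_I$.

1. The upper bound follows from the lengths of complete intervals. On $\{h\le\delta\}$, Young's inequality gives $\rho^{1/2m}\le1-\frac1{2\mm+2\delta}+\frac\rho{2\mm}$. So this set contributes at most $(1+C\delta)n(t)$ to $V(t)$.

2. On a complete interval $\langle\rho\rangle_I=1$, while $\log\rho$ oscillates by at most $2\epsilon+o(1)$ and $m$ by $o(1)$. Taylor's formula gives $\langle\rho^{1/2m}\rangle_I\ge1-C\epsilon^2-o(1)$.

3. Case (a) follows from parts 1 and 2. For the other cases let $\bar m\ge\mm$ be a step function with $l$ steps, and let $B=\{m<\bar m\}$. We claim that, for $0<\delta<1$,
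\begin{equation}\label{step}
n(t)\le l+(t^2|B|/\delta)^{1/2\mm}+(1-\delta)^{-1}\int_0^1t^{1/\bar m}dx.
\end{equation}
At most $l$ intervals are incomplete or contain a jump of $\bar m$ in their interior. Among the others, those with $t^2\int_{I\cap B}|I|^{2H}dx>\delta$ satisfy $t^2|I\cap B||I|^{2\mm-1}>\delta$. By H\"older's inequality their number is bounded by the second term. The remaining ones satisfy $t^2|I|^{2\bar m}\ge1-\delta$, which gives the third term.

In case (b), choose a finite union of intervals ${\cal U}$ with $|{\cal U}\triangle{\bf D}|<\delta^2$, and $\delta'>0$ with $|\{0<h<\delta'\}|<\delta^2$. Put $\bar m=\mm$ on ${\cal U}$ and $\bar m=\mm+\delta'$ elsewhere. Then $|B|\le2\delta^2$. Letting $t\to\infty$ and then $\delta\to0$ gives $\limsup nt^{-1/\mm}\le|{\bf D}|=\lim Vt^{-1/\mm}$.

In case (c), average $m$ over $l\sim t^{1/2}$ equal intervals to obtain $m_*$. Then $\|m-m_*\|_{L_1}\le Ct^{-\beta/2}$. Take $\bar m=\max(\mm,m_*-\log^{-2}t)$. The set $\{|m-m_*|>\log^{-2}t\}$ contains $B$ and has measure $O(t^{-\beta/3})$. Off this set, $t^{1/\bar m}\le(1+o(1))t^{1/m}$. So (\ref{step}) gives $\limsup n/V\le(1-\delta)^{-1}$.
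\hfill$\square$

\subsection{Decoupling}

We compose $\mathbb T$ with the Fourier transform, and $\mathbb S$ with restriction to $(0,1)$, so that $\mathbb K$ acts on $L_2(\mathbb R)$. Fix a smooth $\phi$ supported in $1\le|\xi|\le4$ with $\sum_{j\ge0}\phi(2^{-j}\xi)=1$ for $|\xi|\ge2$. By Lemma \ref{Lsym} in the Appendix, $\mathbb K=E_0+\sum_{j\ge0}A_j$, where $\|E_0\|_p<\infty$ for all $p>0$ and $A_j$ has the kernel
$$
A_j(x,y)=\frac1{2\pi}\int e^{i(x-y)\xi}a(x,\xi)\phi(2^{-j}\xi)\,d\xi,\quad a(x,\xi)=\frac{c(H(x))}{|\xi|^{m(x)}}\,q(H(x),x\xi).
$$
For $\mathbb T$ we have $q=1$ and put $\vartheta=0$. For $\mathbb S$ we put $\vartheta=\pi/2$. In that case $|v|^{-H-\frac12}q(H,v)$ is smooth, and locally uniformly in $H$
\begin{equation}\label{q}
\big|\partial_H^{l}(v\partial_v)^{l'}\big(q(H,v)-e^{-i\vartheta(H+\frac12)\sgn v}\big)\big|\le C(l,l')(1+|v|)^{-1}.
\end{equation}

For an interval $I$ define the operator $A_I$ in $L_2(I)$ by
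$$
A_I1=0,\qquad A_Ie^{i\xi x}=a(x,\xi)e^{i\xi x},\quad\xi\in\tfrac{2\pi}{|I|}\mathbb Z\setminus\{0\}.
$$
We also put $U(t)=\sup_{1\le s\le t}n(s)(t/s)^{1/2}$.

\begin{Lemma}\label{Ldec}
Let $\cP$ be a finite partition of $[0,1]$ and $E=\mathbb K-\bigoplus_{I\in\cP}A_I$. Then $\|E\|_p^p\le C(p)\,\#\cP$ for $0<p\le1$. If $\cP=\cP(s)$ with $s\ge1$, then $\|sE\|_{1/4}^{1/4}\le CU(s)$.
\end{Lemma}

\textbf{Proof.} Let $\Sigma$ be the set of endpoints of $\cP$. For a dyadic interval $Q\subset[0,1]$ of length $2^{-j}$ put $d_Q=\dist(Q,\Sigma)/|Q|$.

For $x\in Q$, the kernel $A_j(x,y)$ is $|Q|^{H(x)}$ times a smooth function of $(2^jx,H(x))$. By (\ref{q}) and integration by parts, all derivatives of this function are $O(2^{j/2}(1+2^j\dist(y,Q))^{-N})$ for every $N$. For $\mathbb S$ and $Q=[0,2^{-j}]$ one first takes out the factor $(2^jx)^{m(x)}\le1$. Lemma \ref{Lsep} now gives
$$
A_j(x,y)=\sum_{\nu\in\mathbb Z^2}u_\nu(x)v_\nu(y),\quad x\in Q,
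$$
$$
\|u_\nu\|^2_{L_2(Q)}\le J(Q),\qquad |v_\nu(y)|\le\frac{C(N)\,2^{j/2}}{(1+|\nu|)^N(1+2^j\dist(y,Q))^N}.
$$
By Poisson's formula, the corresponding frequency block of $A_I$ has the kernel $\sum_lA_j(x,y+l|I|)$ on $I\times I$. So $v_\nu$ is replaced by its periodization $v_\nu^I$, restricted to $I$.

This block vanishes unless $|I|\ge|Q|$, and at most two such $I$ overlap $Q$. For them $\|v_\nu^I\|\le C(N)(1+|\nu|)^{-N}$. If $d_Q>0$ and $Q\subset I$, then $\|v_\nu-v_\nu^I\|\le C(N)(1+|\nu|)^{-N}(1+d_Q)^{-N}$. Since $\|\cdot\|_p^p$ is subadditive,
\begin{equation}\label{EE}
\|E-E_0\|_p^p\le C\sum_QJ(Q)^{p/2}(1+d_Q)^{-2}\le C\sum_{d_Q<1}J(Q)^{p/2}.
\end{equation}
For the last step, assign each $Q$ with $2^{i-1}\le d_Q<2^i$, $i\ge1$, to its ancestor $Q'$ of length $2^i|Q|$. Then $d_{Q'}<1$, $J(Q)\le J(Q')$, and $Q'$ receives at most $2^i$ intervals for this $i$.

As $J(Q)\le|Q|$, the first assertion follows. For the second take $p=\frac14$. Let $5Q$ be the concentric interval of length $5|Q|$, and put $J^*(Q)=\int_{5Q\cap[0,1]}|Q|^{2H}dx\ge J(Q)$.

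Fix $z\in\Sigma$ and consider the intervals with $\dist(Q,z)<|Q|$ and $J^*(Q)\le5s^{-2}$. There are at most four of each length. If $Q_0$ is a longest one and $|Q|\le|Q_0|/4$, then $5Q\subset5Q_0$, so $J^*(Q)\le5s^{-2}(|Q|/|Q_0|)^{2H_{min}}$. Summing over $z$, these intervals contribute at most $Cs^{-p}n(s)$ to (\ref{EE}).

If $J^*(Q)>5s^{-2}$, one of the five dyadic intervals $Q'$ forming $5Q$ has $J(Q')\ge J^*(Q)/5>s^{-2}$. It remains to sum $J(Q')^{p/2}$ over dyadic intervals with $J(Q')>s^{-2}$. Put $s_i=2^{-iH_{min}}s$. Halving an interval divides $J$ by at least $4^{H_{min}}$. Hence the intervals with $s_i^{-2}<J(Q')\le s_{i+1}^{-2}$ do not overlap. Each contains an endpoint of $\cP(s_i)$ in its interior. So there are none if $s_i\le1$, and otherwise at most $n(s_i)\le(s_i/s)^{1/2}U(s)$. The sum is thus at most
$$
\sum_{i\ge0}s_{i+1}^{-1/4}(s_i/s)^{1/2}U(s)\le Cs^{-1/4}U(s).
$$
Finally, $\|sE_0\|_{1/4}^{1/4}\le Cs^{1/4}\le CU(s)$.
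\hfill$\square$

\subsection{Estimates of the determinant}

\begin{Proposition}\label{P1}
For every $\epsilon>0$ there are $\lambda,\mu>1$ such that, for all large $t$,
$$
\sqrt{\gamma\mu^{-1/\mm}n(\mu t)}-\epsilon\sqrt{U(t)}\le\sqrt{F(t)}\le\sqrt{\gamma\lambda^{1/\mm}n(t/\lambda)}+\epsilon\sqrt{U(t)}.
$$
\end{Proposition}

\textbf{Proof.} Put $s=t/\lambda$ and use the partition $\cP(s)$. Note that $n(s)\le U(s)\le\lambda^{-1/2}U(t)$. By Lemma \ref{Ldec} and (\ref{Fp}),
\begin{equation}\label{e1}
\cF(tE)\le C\lambda^{1/4}U(s)\le C\lambda^{-1/4}U(t).
\end{equation}

{\it Freezing the order.} On $I\in\cP(s)$ put $\rho(x)=s^2|I|^{2m(x)}$, so that $\langle\rho\rangle_I\le1$. Let $G_I$ annihilate constants and act by
$$
G_Ie^{i\xi x}=c(H_{min})\sqrt{\rho(x)}\,(|I||\xi|)^{-\mm}e^{-i\vartheta\mm\sgn\xi}e^{i\xi x}.
$$
Since $\sum_{l\ge1}l^{-2\mm}\log^2(2l)<\infty$, estimate (\ref{q}) gives
$$
\|sA_I-G_I\|_2^2\le C\big\langle\rho\,\big(h^2+\min(1,|I|/x)^2\big)\big\rangle_I.
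$$
For $\delta>0$ we have
$$
\langle\rho h^2\rangle_I\le\delta^2+\min(1,s^2|I|^{2\mm+2\delta})\le\delta^2+s^{1/(\mm+\delta)}|I|.
$$
Moreover, $|I|\le\delta\dist(I,0)$ for all but $C(\delta)\log s$ intervals, because the first interval has length at least $s^{-2}$. In view of Lemma \ref{Ln}, for fixed $\lambda$,
\begin{equation}\label{e2}
\cF\Big(\bigoplus(tA_I-\lambda G_I)\Big)\le\lambda^2\sum\|sA_I-G_I\|_2^2=o(n(s)).
\end{equation}
The function $\sqrt\cF$ is subadditive (Section \ref{Sdet}). By (\ref{e1}) and (\ref{e2}), it suffices to estimate $\sum\cF(\lambda G_I)$ for a large fixed $\lambda$.

After an affine change of variable, $G_I$ is, up to a unitary factor, $c(H_{min})$ times the operator $G_\rho$ of Lemma \ref{LGT}. That lemma gives $\cF(\lambda G_I)\le\gamma\lambda^{1/\mm}$, which proves the upper bound.

{\it The lower bound.} The partition $\cP(\mu t)$ cuts $I$ into cells $Q$. Put $\ell_Q=|Q|/|I|$ and $\rho_Q=|I|^{-1}\int_Q\rho\,dx$. Then $\sum\rho_Q\le1$, and
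\begin{equation}\label{cell}
\rho_Q\ell_Q^2\le s^2J(Q)\le\rho_Q\ell_Q^{2H_{min}},\qquad s^2J(Q)\le(\lambda\mu)^{-2}.
\end{equation}
Rescale $I$ to $[0,1]$, and let $\bar\rho=\rho_Q/\ell_Q$ on each cell. Consider the measure on $[0,1]^2$ equal to $\rho(x)\,dx\,dy/\ell_Q$ on the squares $Q\times Q$ and to zero elsewhere. Its marginal densities are $\rho$ and $\bar\rho$.

Write $u=G_1f$, where $G_1$ is $G_\rho$ with $\rho\equiv1$. The maps $f\mapsto u(x)$ and $f\mapsto u(y)$ into $L_2$ of this measure have the singular values of $G_\rho$ and $G_{\bar\rho}$, respectively. Since
$$
\sum_{l\ne0}|e^{2\pi ilx}-e^{2\pi ily}|^2|l|^{-2\mm}\le C|x-y|^{2H_{min}},
$$
their squared Hilbert--Schmidt distance is at most
$$
C\sum_Q\rho_Q\ell_Q^{2H_{min}}\le C\big(\delta^{2H_{min}}+\delta^{-3}(\lambda\mu)^{-2}\big).
$$
Here $\delta>0$ is arbitrary, and we applied (\ref{cell}) to the at most $1/\delta$ cells with $\ell_Q>\delta$.

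Thus, for fixed $\lambda$ and large $\mu$, replacing $\rho$ by $\bar\rho$ changes $\cF(\lambda G_I)$ by at most $1$, uniformly in $I$ and $t$. By (\ref{cell}),
$$
\langle\bar\rho^{1/2\mm}\rangle=\sum_Q(\rho_Q\ell_Q^{2H_{min}})^{1/2\mm}\ge\sum_Q(s^2J(Q))^{1/2\mm}.
$$
At least $n(\mu t)-n(s)$ cells are complete intervals of $\cP(\mu t)$. So Lemma \ref{LGT} gives, for $\lambda\ge2$,
$$
\sum_I\cF(\lambda G_I)\ge\gamma\mu^{-1/\mm}n(\mu t)-Cn(s)\log\lambda.
$$
The last term is at most $C\lambda^{-1/2}U(t)\log\lambda$. Choosing first $\lambda$ and then $\mu$ completes the proof.
\hfill$\square$

\subsection{End of the proof}

We start with part 2. If $n=O(\Phi)$, then $U=O(\Phi)$ by Potter's bound (\ref{Pot}), since $1/\mm>\frac12$. Divide the inequalities of Proposition \ref{P1} by $\sqrt{\Phi(t)}$, take upper or lower limits, and let $\epsilon\to0$. This gives both equalities.

It remains to show that $F=O(\Phi)$ implies $n=O(\Phi)$. Take $\epsilon=\sqrt\gamma/4$ and the corresponding $\mu$. Choose $\alpha\in(\frac12,1/\mm)$ with $\mu^{1/\mm-\alpha}\le2$. Given $t$, pick $r\in[1,t]$ such that
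$$
2n(r)r^{-\alpha}\ge\sup_{1\le s\le t}n(s)s^{-\alpha}.
$$
By Lemma \ref{Ln}, $r\to\infty$ as $t\to\infty$. Also $U(r/\mu)\le2\mu^{-\alpha}n(r)\le4\mu^{-1/\mm}n(r)$. Proposition \ref{P1} at the point $r/\mu$ therefore gives $F(r/\mu)\ge\frac\gamma4\mu^{-1/\mm}n(r)$. Consequently
$$
n(t)\le2(t/r)^\alpha n(r)\le C(t/r)^\alpha\Phi(r)\le C\Phi(t).
$$

We turn to part 1. If $n$ varies regularly, its index is $1/\mm$. Part 2 with $\Phi=n$ gives $F\sim\gamma n$, and (\ref{Taub}) gives $\cN\sim\mathfrak c\,n$.

Conversely, let $\cN$ vary regularly. Part 2 with $\Phi=t^{1/\mm}$ shows that $\cN\le F/\log2=O(t^{1/\mm})$. If the index of $\cN$ were below $1/\mm$, formula (\ref{St}) would give $F=o(V)$. This contradicts part 2 with $\Phi=V$, since $\liminf n/V\ge1$. So the index is $1/\mm$, and $F\sim\gamma\cN/\mathfrak c$ by (\ref{Taub}). Part 2 with $\Phi=\cN$ yields $n\sim\cN/\mathfrak c$.

Theorem \ref{T1} is proved. Corollary \ref{C1} follows from it and Lemma \ref{Ln}.

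\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S4}

Put $t_\pm=t/(1\mp t^{-2})$, so that $\cW(t_\pm)=\cW(t)+O(1)$. By Lemma \ref{Ldec}, $\cN(t^3,E)\le C(p)t^p\#\cP$ for every $p>0$. Ky Fan's inequality gives
\begin{equation}\label{br}
\sum_{I\in\cP}\cN(t_-,A_I)-C(p)t^p\#\cP\le\cN(t)\le\sum_{I\in\cP}\cN(t_+,A_I)+C(p)t^p\#\cP.
\end{equation}

\subsection{The remainder estimate}

\begin{Lemma}\label{Lloc}
Assume the hypotheses of Theorem \ref{T2} and fix $\theta,p>0$. For large $t$, uniformly over intervals $I=[x_I,x_I+|I|]$ with $|I|\le\min(x_I,2t^{-\theta})$,
$$
\Big|\cN(t,A_I)-\frac1\pi\int_Ik_t\,dx\Big|\le C\Big(t^p+\log t\int_Ik_t\,\omega(1/k_t)\,dx\Big).
$$
\end{Lemma}

\textbf{Proof.} Let $H_0=\min_IH$ and $m_0=H_0+\frac12$. Put
$$
L=(c(H_0)t)^{1/m_0},\qquad \hbar=\omega(1/L)\log t+\frac1{L|I|},
$$
$$
z(x)=\Big(\frac{x-x_I}{|I|},\ (H(x)-H_0)\log t\Big).
$$
Then $ct^{2/3}\le L\le Ct^2$ and $\max z_2=o(1)$. Also
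\begin{equation}\label{zz}
|z(x)-z(y)|\le C\hbar(1+L|x-y|).
\end{equation}
We regard functions of $x$ and $H(x)$ as functions of $z\in[0,1]^2$. In particular, $\varkappa=k_t/L$ is a positive smooth function of $z_2$, with bounds uniform in $t$ and $I$, and $\varkappa=1$ at $z_2=0$.

It suffices to bound the error by $C(t^p+\hbar L|I|)$. If $L|I|$ is bounded, this follows from $\|tA_I\|_2\le C(L|I|)^{m_0}$. So we may assume that $\hbar$ is small.

{\it Step 1: reduction to a bounded operator.} Write $\eta=\xi/L$. A function of $\eta$ will also denote the corresponding Fourier multiplier in $L_2(I)$. We have
\begin{equation}\label{b}
ta(x,\xi)=(b_0+b_1)\,|\eta|^{-m_0}e^{-i\vartheta m_0\sgn\xi},\quad
b_0=\frac{c(H)}{c(H_0)}|\xi|^{H_0-H}e^{-i\vartheta(H-H_0)\sgn\xi}.
\end{equation}
Fix $N_1\ge3$ so that the part of $tA_I$ with $|\xi|>t^{N_1}$ has Hilbert--Schmidt norm $O(t^{-2})$. Let $N_0$ be a large constant. For $N_0/|I|\le|\xi|\le t^{N_1}$, all $z$-derivatives of $b_0$ are bounded, and $b_0=1$ at $z_2=0$. By (\ref{q}), $b_1$ and its $z$-derivatives are $O(1/(|I||\xi|))$.

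Define $B_ie^{i\xi x}=b_ie^{i\xi x}$ in this range of frequencies, and $B_0=1$, $B_1=0$ on the other exponentials. Put $B=B_0+B_1$. Lemma \ref{Lsep}, for functions with values in bounded sequences, gives
$$
\|B_0-1\|\le C\max z_2,\qquad\|B_1\|\le C/N_0.
$$
The number $\kappa=\max z_2+1/N_0$ can be made as small as we need.

We write $X\approx Y$ if $X-Y=E'+E''$, where $\|E'\|\le C\hbar$ and $\|E''\|_{p'}\le C(p')$ for all $p'>0$, uniformly in $t$ and $I$. This relation survives multiplication by uniformly bounded operators. Introduce the bounded multipliers
$$
d=\frac{1-\eta^2}{1+\eta^2},\qquad w=\Big(\frac{d}{1-|\eta|^{2m_0}}\Big)^{1/2},\qquad\widetilde w=w|\eta|^{m_0}e^{i\vartheta m_0\sgn\eta}.
$$
The last one is invertible on the complement of the constants. So $\cN(t,A_I)$ is the number of positive eigenvalues of $\widetilde w^*(t^2A_I^*A_I-1)\widetilde w$. Since $t^{-2}\le C\hbar$, we have $tA_I\widetilde w\approx Bw$, and hence
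$$
\widetilde w^*(t^2A_I^*A_I-1)\widetilde w\approx M_1:=d+w(B^*B-1)w.
$$
We shall compare $M_1$ with
$$
M_2:=d+(1+\eta^2)^{-1/2}(\varkappa^2-1)(1+\eta^2)^{-1/2}.
$$
Both operators differ from $d$ by $O(\kappa)$ in norm.

{\it Step 2: symbols.} For $\psi\in{\cal C}_0^\infty(\mathbb R)$, the multiplier $\psi$ has the kernel $\sum_lL\check\psi(L(x-y-l|I|))$, where $\check\psi$ is the inverse Fourier transform. The terms with $l\ne0$ form an operator uniformly bounded in every Schatten class. Indeed, cut $I$ into pieces of length about $1/L$. As in Lemma \ref{Ldec}, a piece at distance $j/L$ from the endpoints contributes $O((1+j)^{-N})$.

By (\ref{zz}) and the Schur test, the commutator of the term $l=0$ with $e^{i\nu\cdot z(x)}$ has norm $O(|\nu|\hbar)$. For a fixed support of $\psi$, each of these bounds is linear in a ${\cal C}^N$-norm of $\psi$. Hence Lemma \ref{Lsep} gives $[B_i,\psi]\approx0$. It also gives
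$$
\Op(\sigma)\Op(\sigma')\approx\Op(\sigma\sigma'),\qquad\Op(\sigma)^*\approx\Op(\bar\sigma)
$$
for uniformly smooth functions $\sigma(z,\eta)$, $\sigma'(z,\eta)$ with fixed compact support in $\eta$. Here $\Op(\sigma)e^{i\xi x}=\sigma(z(x),\eta)e^{i\xi x}$.

Let $\sigma$ be smooth for $\eta\ne0$, uniformly on compact sets. We say that a uniformly bounded operator $X$ {\it has symbol} $\sigma$ if $X\psi\approx\psi X\approx\Op(\sigma\psi)$ for each $\psi\in{\cal C}_0^\infty(\mathbb R\setminus\{0\})$. By the preceding relations, symbols multiply under products and are conjugated under adjoints.

As $\|B_1\psi\|\le C/(L|I|)$, the operator $B$ has symbol $b_0$, and $|b_0|^2=\varkappa^{2m}|\eta|^{2m_0-2m}$. Thus $M_1$ and $M_2$ have symbols
$$
\sigma_1=w^2|\eta|^{2m_0-2m}(\varkappa^{2m}-|\eta|^{2m}),\qquad\sigma_2=\frac{\varkappa^2-\eta^2}{1+\eta^2}.
$$
These have the same simple zeros. So $g=(\sigma_2/\sigma_1)^{1/2}$ is smooth and positive for $\eta\ne0$, and $g=1$ at $z_2=0$.

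{\it Step 3: comparison.} Choose $\varphi,\varphi_1,\varphi_2\in{\cal C}_0^\infty(\mathbb R\setminus\{0\})$ with values in $[0,1]$ as follows. Let $\varphi=1$ for $\frac12\le|\eta|\le2$, and $\varphi_1=1$ on the support of $\varphi$. Let $\varphi_2(\pm1)=1$ and $\varphi_2(1-\varphi)=0$. Put
$$
Z=1+\Op((g-1)\varphi_1),\qquad Y=Z^*M_1Z-M_2.
$$
Then $\|Z-1\|\le C\kappa$, so $Z$ is invertible, and $\|Y\|\le C\kappa$. The symbol of $Y$ vanishes on the support of $\varphi$. Therefore $Y\approx(1-\varphi)Y(1-\varphi)$.

Since $|d+i\varphi_2|\ge c$, the operator $X=(M_2+i\varphi_2)^{-1}$ is uniformly bounded. Moreover,
$$
1-\varphi=XM_2(1-\varphi)\approx X(1-\varphi)M_2.
$$
It follows that $Z^*M_1Z\approx M_2+M_2Y'M_2$ with a selfadjoint $Y'$ of norm $O(\kappa)$. For small $\kappa$, the right side lies between $M_2-\frac12|M_2|$ and $M_2+\frac12|M_2|$.

An operator $E''$ as above has $O(t^p)$ singular values exceeding $\hbar$, because $\hbar\ge ct^{-2}$. By the variational principle,
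$$
n_+(C\hbar)-Ct^p\le\cN(t,A_I)\le n_+(-C\hbar)+Ct^p,
$$
where $n_+(\tau)$ is the number of eigenvalues of $M_2$ greater than $\tau$.

{\it Step 4: Hill's equation.} The substitution $u=(1+\eta^2)^{-1/2}f$ shows that $n_+(\tau)$ is the number of negative periodic eigenvalues on $I$ of
$$
-u''-{\cal Q}u,\qquad{\cal Q}=(k_t^2-\tau L^2)/(1+\tau).
$$
Let $\tau=\pm C\hbar$, and let $\widetilde k$ interpolate $k_t$ linearly with a step between $1/(2L)$ and $1/L$. By (\ref{zz}), $|\widetilde k-k_t|\le C\hbar L$ and $|\widetilde k'|\le C\hbar L^2$. For a solution of $u''+{\cal Q}u=0$, the Pr\"ufer angle defined by $\tan\alpha=\widetilde ku/u'$ satisfies
$$
\alpha'=\widetilde k\cos^2\alpha+\frac{\cal Q}{\widetilde k}\sin^2\alpha+\frac{\widetilde k'}{\widetilde k}\sin\alpha\cos\alpha=k_t+O(\hbar L).
$$
The periodic and Dirichlet counting functions differ by at most two. Sturm's oscillation theorem now gives $n_+(\tau)=\frac1\pi\int_Ik_t\,dx+O(1+\hbar L|I|)$.
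\hfill$\square$
\medskip

To prove Theorem \ref{T2}, take $\theta=(1-\beta)/4$ and divide $[t^{-2},1]$ into $O(t^\theta)$ intervals with $|I|\le\min(x_I,t^{-\theta})$. The interval $I=[0,t^{-2}]$ contributes $O(1)$ to $\cW$, and for it $\|tA_I\|_2\le C$. By (\ref{br}) and Lemma \ref{Lloc},
$$
\cN(t)=\cW(t)+O(R(t)+t^{\theta+p}).
$$
Condition (\ref{om}) gives $R(t)\ge ct^{2(1-\beta)/3}$. So the last term is absorbed when $p$ is small. \hfill$\square$

\subsection{Sharpness}

We prove both parts of Theorem \ref{T3} by one construction. Write $H_0$ for the prescribed minimum and $m_0=H_0+\frac12$. Start with $H^{(0)}=H_0+(1-H_0)(\frac12-x)_+$.

Suppose that $H^{(j-1)}$ is Lipschitz and that its set of minima ${\bf D}'$ is a finite union of intervals in $[\frac12,1]$. Take a large $L$. In part 1 put $\epsilon=\omega(1/L)\log L$. In part 2 let $\epsilon$ be a small constant independent of $j$, and choose $L$ so that $\omega(1/L)\log L\ge\epsilon$. In both cases $\epsilon L$ exceeds a positive power of $L$.

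In each component of ${\bf D}'$ choose a longest interval $I$ with $|I|\in\frac\pi L\mathbb N$. On these intervals put
$$
h_j(x)=\frac\epsilon{\log L}\,\chi(2L(x-x_I)),\qquad\chi(y)=(-\cos y)_+,
$$
and let $h_j=0$ elsewhere. Set $H^{(j)}=H^{(j-1)}+h_j$. Define $t$ by
$$
c(H_0)^2t_-^2=L^{2m_0}(1+\alpha\epsilon),\qquad\alpha=\tfrac2\pi-\tfrac14.
$$

We study $H=H^{(j)}$ at this value of $t$. Let $\epsilon'=\epsilon^2+\epsilon/\log L$ and $P=\epsilon(\alpha-2\chi(2L(x-x_I)))$. On $I$ we have $c(H)^2t_-^2L^{-2m}=1+P+O(\epsilon')$, and
\begin{equation}\label{PP}
\langle P\rangle_I=-\epsilon/4,\qquad\langle P\cos2L(x-x_I)\rangle_I=\epsilon/2.
\end{equation}
Consequently
\begin{equation}\label{WI}
\frac1\pi\int_Ik_{t_-}dx=\frac{L|I|}\pi\Big(1-\frac\epsilon{8m_0}+O(\epsilon')\Big).
\end{equation}
We claim that, for every $p>0$,
\begin{equation}\label{gap}
\cN(t_-,A_I)\ge L|I|/\pi-O(t^p).
\end{equation}

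Define $B_0$ and $B_1$ as in Lemma \ref{Lloc}, with $t_-$ and the present $L$. This only multiplies $b_0$ and $b_1$ in (\ref{b}) by $(1+\alpha\epsilon)^{1/2}$. Now $\|B_0-1\|\le C\epsilon$ and $\|B_1\|\le C/N_0$. Since $b_0$ has period $\pi/L$ in $x$, the form
$$
\mathfrak q[g]=\|B_0g\|^2-\big\||\eta|^{m_0}g\big\|^2
$$
does not couple different classes of frequencies modulo $2L$. There are $L|I|/\pi$ classes. For each frequency $\xi\in[N_0/|I|,\,2L-N_0/|I|]$ we choose a unit vector $g_\xi$ in its class. Let $C_1$ be a large constant.

If $|\xi/L-1|\ge C_1\epsilon$, take the exponential whose frequency is the one of $\xi$, $\xi-2L$ closer to zero. Then $\mathfrak q[g_\xi]\ge1-|\eta|-C\epsilon\ge\frac12(1-|\eta|)$.

Otherwise take
$$
g_\xi=(2|I|)^{-1/2}\big(e^{i\xi(x-x_I)}+e^{i(\xi-2L)(x-x_I)}\big).
$$
At these two frequencies $b_0=(1+P)^{1/2}+O(\epsilon')$. Also $\||\eta|^{m_0}g_\xi\|^2=1+O(\epsilon^2)$, as the linear terms cancel. By (\ref{PP}), $\mathfrak q[g_\xi]=\epsilon/4+O(\epsilon')$.

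On the span of the $g_\xi$ we therefore have, with $\varphi$ as in Step 3,
$$
\mathfrak q[g]\ge c\big(\epsilon\|g\|^2+\|(1-\varphi)g\|^2\big).
$$
To include $B_1$, note that
$$
\|Bg\|^2\ge\|B_0g\|^2-2|(B_1g,g)|-C\epsilon N_0^{-1}\|g\|^2.
$$
We have $\|B_1\varphi\|=O(1/(L|I|))=o(\epsilon)$ as $L\to\infty$. By Step 2, $[B_1,\varphi]$ is the sum of an operator of norm $O(\epsilon/N_0)$ and one bounded in all Schatten classes. So, on a subspace of codimension $O(t^p)$,
$$
|(B_1g,g)|\le CN_0^{-1}\big(\epsilon\|g\|^2+\|(1-\varphi)g\|^2\big).
$$
For large $N_0$ we obtain $\|Bg\|>\||\eta|^{m_0}g\|$ on a subspace of dimension $L|I|/\pi-O(t^p)$. By (\ref{b}), this proves (\ref{gap}).

Outside the chosen intervals, $H^{(j)}$ equals the fixed Lipschitz function $H^{(j-1)}$. Subdivide this part as in the proof of Theorem \ref{T2}, with $\beta$ close to $1$. By Lemma \ref{Lloc}, its total error is $O(t^p)$ for every $p>0$. Combining (\ref{br}), (\ref{WI}) and (\ref{gap}), we get for large $L$
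\begin{equation}\label{fin}
\cN(t)-\cW(t)>c\,\epsilon L|{\bf D}'|.
\end{equation}
Off ${\bf D}'$, the ratio $k_t/L$ tends to zero boundedly. Hence for large $L$
\begin{equation}\label{fin2}
\cW(t)<CL|{\bf D}'|,\qquad\mbox{and in part 1}\quad R(t)<C\epsilon L|{\bf D}'|.
\end{equation}
The last bound uses $k_t\omega(1/k_t)\le C(k_t/L)^{1-\beta}L\omega(1/L)$. The constants in (\ref{fin}) and (\ref{fin2}) do not depend on $j$ or $\epsilon$.

For fixed $t$, the quantities $\cW$ and $R$ are continuous in $H$ with respect to the uniform norm. So is $\mathbb K$, whence $\cN$ is lower semicontinuous. Thus, if the successive values of $L$ grow fast enough, all the inequalities (\ref{fin}) and (\ref{fin2}) hold for $H=\lim H^{(j)}$.

The functions $H^{(0)}-H_0,h_1,h_2,\dots$ are nonnegative and are positive on disjoint sets. So $H-H_0$ is their supremum. Further,
$$
\omega_{h_j}(r)\le2\epsilon\min(1,Lr)/\log L\le2\omega(r).
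$$
Hence $H\in{\cal C}^\omega$. Its minimum is $H_0$, since the sets of minima are nested and compact. This proves part 1.

In part 2 we have obtained $\limsup\cN/\cW\ge1+c\epsilon$. The last display also gives $\omega_{h_j}(r)\le2\epsilon/\log\frac1r$ for $r<1/e$. By Lemma \ref{Ln}, $\limsup\mathfrak c\,n/\cW\le1+C\epsilon^2$. Taking $\epsilon$ small finishes the proof. \hfill$\square$

\section{Small ball asymptotics}\label{S5}

Let $X$ be the mBM or the mfBM. Put
$$
{\cal E}(\varepsilon)=-\log\mathbb P\{\|X\|_{L_2(0,1)}\le\varepsilon\},\qquad F^*(\varepsilon)=\tfrac12\sup_{t>0}\big(F(t)-\varepsilon^2t^2\big).
$$
Sytaya's theorem \cite{Sy}, see also \cite{NP}, applies to every centered Gaussian vector of infinite rank in a Hilbert space. It states that, as $\varepsilon\to0$,
$$
e^{-{\cal E}(\varepsilon)}\sim\Big(\pi\sum y_j^2\Big)^{-1/2}e^{-F^*(\varepsilon)},\qquad y_j=\frac{t^2s_j^2(\mathbb K)}{1+t^2s_j^2(\mathbb K)},
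$$
where $t$ is the maximizer. Here $\sum y_j^2\to\infty$, and $F^*=\frac12\sum(-\log(1-y_j)-y_j)\ge\frac14\sum y_j^2$. Therefore
\begin{equation}\label{Sy}
{\cal E}=F^*+O(\log F^*).
\end{equation}
Since $F$ is concave in $t^2$, we also have $F(t)=\inf_\varepsilon(2F^*(\varepsilon)+\varepsilon^2t^2)$.

Let $\Phi$ vary regularly with index $1/\mm$, and define $t_\varepsilon\to\infty$ by
\begin{equation}\label{te}
\gamma\Phi(t_\varepsilon)\sim2\mm\,\varepsilon^2t_\varepsilon^2.
\end{equation}
The function $\Phi^*(\varepsilon)=H_{min}\varepsilon^2t_\varepsilon^2$ varies regularly with index $-1/H_{min}$. For $A>0$,
$$
\max_{y>0}(2\mm Ay^{1/\mm}-y^2)=2H_{min}A^{\mm/H_{min}},
$$
$$
\min_{u>0}\big(2H_{min}A^{\mm/H_{min}}u^{-1/H_{min}}+u^2\big)=2\mm A.
$$
Substitute $t=yt_\varepsilon$ in the supremum defining $F^*$, and $u\varepsilon$ for the variable in the infimum giving $F(t_\varepsilon)$. Potter's bounds allow us to restrict $y$ and $u$ to compact subsets of $(0,\infty)$. We find that $F\le(A+o(1))\gamma\Phi$ is equivalent to $F^*\le(A^{\mm/H_{min}}+o(1))\Phi^*$, and likewise for the reverse inequalities. Part 2 of Theorem \ref{T1} can now be applied.

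If $H$ is H\"older continuous with exponent $\beta<1$, then Theorem \ref{T2} and (\ref{St}) give
$$
F(t)=\int_0^1\frac{k_t(x)\,dx}{\sin\frac\pi{2m(x)}}+O(t^{(1-\beta)/\mm}\log t).
$$
Both $F$ and this integral are $O(t^{1/\mm})$. So only $t\le C\varepsilon^{-\mm/H_{min}}$ matter in the corresponding suprema. Together with (\ref{Sy}), we have proved the following statement.

\begin{Theorem}\label{T4}
\begin{enumerate}
\item Let $H$ be measurable, let $\Phi$ vary regularly with index $1/\mm$, and let $t_\varepsilon$ satisfy (\ref{te}). Then
$$
\limsup_{\varepsilon\to0}\frac{-\log\mathbb P\{\|X\|_{L_2(0,1)}\le\varepsilon\}}{H_{min}\,\varepsilon^2t_\varepsilon^2}=\Big(\limsup_{t\to\infty}\frac{n(t)}{\Phi(t)}\Big)^{\mm/H_{min}}.
$$
If this quantity is finite, the same holds for the lower limits. In particular, ${\cal E}(\varepsilon)\sim H_{min}\varepsilon^2t_\varepsilon^2$ if and only if $n\sim\Phi$. Under each condition of Corollary \ref{C1}, this is so for $\Phi=V$.
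\item If $H$ is H\"older continuous with exponent $\beta\in(0,1)$, then
$$
{\cal E}(\varepsilon)=\frac12\sup_{t>0}\bigg(\int_0^1\frac{k_t(x)\,dx}{\sin\frac\pi{2m(x)}}-\varepsilon^2t^2\bigg)+O\Big(\varepsilon^{-\frac{1-\beta}{H_{min}}}\log\frac1\varepsilon\Big).
$$
\end{enumerate}
\end{Theorem}

{\bf Example 1}. Consider the mBM with $H(x)=\frac12+\dist^\alpha(x,\mathfrak D)$, where $\mathfrak D$ is the Cantor set and $6^\alpha>2$. This case was left open in \cite[Example 5]{KN}. Put
$$
\Psi(T)=\sum_{j\in\mathbb Z}2^j\int_0^{3^{-j}/2}e^{-Tr^\alpha}dr.
$$
Since $\Psi(3^\alpha T)=\frac23\Psi(T)$, this function is $T^{-(1-\log_32)/\alpha}$ times a positive periodic function of $\log T$. The terms with $j\ge1$ add up to $\int_0^1e^{-Th}dx$, and the others are $O(T^{-1/\alpha})$. Hence $V(t)\sim t\Psi(\log t)$, and
$$
\cN(t)\sim\frac t\pi\Psi(\log t),\qquad{\cal E}(\varepsilon)\sim\frac{\Psi^2(2\log\frac1\varepsilon)}{8\varepsilon^2}.
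$$

{\bf Example 2}. Let $H(x)=H_{min}+b\sum_jj^{-3/2}x_j$, where $x_j$ are the binary digits of $x$ and $b>0$ is small enough for $H_{max}<1$. With $\sigma^2=b^2\log^22/8$, we show that
$$
\cN(t)\sim\exp\big(\sigma^2H_{min}/\mm^2\big)\,\cW(t).
$$
So the asymptotics is regular, but Weyl's formula gives the wrong constant.

Put $\tau=\mm^{-1}\log t$ and $j_0=\tau/\log2$, and fix a small $\delta$. Write $m=\bar m+Y+Y'$, where $Y$ and $Y'$ are the sums of $bj^{-3/2}(x_j-\frac12)$ over $(1-\delta)j_0<j\le(1+\delta)j_0$ and over $j>(1+\delta)j_0$. The three terms are independent under Lebesgue measure, and $\tau(|Y|+|Y'|)\le C\sqrt\tau$. Writing the expectations as products of hyperbolic cosines, we get for bounded $u$ and large $t$
$$
\mathbb Ee^{u\tau Y'}=e^{u^2\sigma^2/2}+O(\delta),\qquad\mathbb Ee^{u\tau|Y|}=1+O(\sqrt\delta).
$$
Only values $\bar m=\mm+o(1)$ matter in $V$ and in $\bar V=\int_0^1t^{1/\bar m}dx$. Thus $V=(e^{\sigma^2/2\mm^2}+O(\sqrt\delta))\bar V$.

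All but $O(2^{(1-\delta)j_0})$ intervals of $\cP(t)$ are complete and lie in a dyadic interval on which $\bar m$ is constant. The exceptional ones are negligible, even with a factor $e^{C\sqrt\tau}$. For the others, $\tau_I=\log(1/|I|)$ lies in $[(1-\delta)\tau-1,\tau]$, so $I$ contains at least $c\,2^{\delta j_0}$ periods of $Y'$. The equation $t^2J(I)=1$ becomes
$$
1=(e^{\sigma^2/\bar m}+O(\delta))\,\langle e^{-2\tau_IY}\rangle_I^{1/2\bar m}\int_It^{1/\bar m}dx.
$$
The middle factor lies between $\langle e^{-2\tau|Y|}\rangle_I$ and $\langle e^{2\tau|Y|}\rangle_I$. Summation gives $n=(e^{\sigma^2/\mm}+O(\sqrt\delta))\bar V$. Letting $\delta\to0$, we obtain $n/V\to\exp(\sigma^2H_{min}/\mm^2)$, and Theorem \ref{T1} applies.

\section{Appendix}

\subsection{Separation of variables and the symbols of $\mathbb T$ and $\mathbb S$}

We use the subadditivity of $\|\cdot\|_p^p$ for $0<p\le1$, see \cite[Ch.~11]{BS87}, and the following standard device.

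\begin{Lemma}\label{Lsep}
Let $\Psi$ be a smooth function on a fixed closed rectangle in $[0,1]^2$ with values in a Banach space. Then $\Psi(z)=\sum_{\nu\in\mathbb Z^2}e^{i\nu\cdot z}\Psi_\nu$, where $\|\Psi_\nu\|\le C(N)(1+|\nu|)^{-N}\|\Psi\|_{{\cal C}^N}$ for all $N$.
\end{Lemma}

Indeed, extend $\Psi$ to a smooth $2\pi$-periodic function by Seeley's linear extension \cite{Se}, and take its Fourier series.

In particular, let $\Psi$ take values in $L_2(dy)$, let $z(x)$ be measurable, and let $g\in L_2$. The operator with kernel $g(x)\Psi(z(x))(y)$ is a series of rank one operators. Its $p$-quasinorm is at most $C(p)\|g\|\,\|\Psi\|_{{\cal C}^{N(p)}}$.

\begin{Lemma}\label{Lsym}
The representation $\mathbb K=E_0+\sum A_j$ stated in Section \ref{S3} holds.
\end{Lemma}

\textbf{Proof.} Put $\phi_*(\xi)=1-\sum_{j\ge0}\phi(2^{-j}\xi)$. For $\mathbb T$, the kernel of $E_0$ in the variables $(x,\xi)$ is
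$$
(2\pi)^{-1/2}c(H)\big(e^{ix\xi}\phi_*(\xi)-1\big)|\xi|^{-m}.
$$
Since $\frac12<m<\frac32$, this is a smooth $L_2(d\xi)$-valued function of $(x,H)$, and Lemma \ref{Lsep} applies.

For $\mathbb S$, take a smooth $\zeta$ with $\zeta(u)=1$ for $u\le\frac14$ and $\zeta(u)=0$ for $u\ge\frac12$. Consider first $K(x,y,H)(1-\zeta(1-y/x))$. For $\frac12\le x\le1$, each of its derivatives in $(x,H)$ is $O(y^{1/2-H}(1+|\log y|)^N)$ for some $N$. So it is a smooth $L_2(dy)$-valued function. The kernel is homogeneous in $(x,y)$ of degree $m-1$. Hence its part with $2^{-i-1}\le x\le2^{-i}$ has $p$-quasinorm $O(2^{-i\mm})$, and we include all these parts in $E_0$.

Next, the substitution $z=1-u+ur$ gives
$$
K(1,1-u,H)=\frac{c(H)}{\Gamma(m)}u^{m-1}g(H,u),
$$
where $g$ is smooth for $0\le u<1$ and $g(H,0)=1$. By homogeneity, the kernel $K(x,y,H)\zeta(1-y/x)$ has the symbol $c(H)|\xi|^{-m}q(H,x\xi)$, where
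$$
q(H,v)=\frac{|v|^m}{\Gamma(m)}\int_0^\infty u^{m-1}g(H,u)\zeta(u)e^{-ivu}\,du.
$$
The part of this symbol containing $\phi_*(\xi)$ is $x^{m}$ times a smooth $L_2(d\xi)$-valued function of $(x,H)$. It also goes into $E_0$.

To verify (\ref{q}), write $g\zeta=e^{-u}\sum_{l=0}^3g_l(H)u^l+O(u^4)$, where $g_0=1$ and the remainder is smooth and decays exponentially. The explicit terms contribute
$$
g_l(H)\frac{\Gamma(m+l)}{\Gamma(m)}(1+iv)^{-l}\Big(\frac{|v|}{1+iv}\Big)^m.
$$
The integral of the remainder is $O((1+|v|)^{-3})$, also after any number of operations $\partial_H$ and $v\partial_v$. This follows from three integrations by parts, and (\ref{q}) is proved.
\hfill$\square$

\subsection{Determinants}\label{Sdet}

For nonnegative trace class operators, $\det(1+X+Y)\le\det(1+X)\det(1+Y)$. Combining this with
$$
(A+B)^*(A+B)\le(1+\delta)A^*A+(1+\delta^{-1})B^*B
$$
and Bernoulli's inequality, we get $\cF(A+B)\le(1+\delta)\cF(A)+(1+\delta^{-1})\cF(B)$. Minimization in $\delta$ shows that $\sqrt\cF$ is subadditive. Also,
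\begin{equation}\label{Fp}
\cF(A)\le\tfrac2p\|A\|_p^p,\qquad0<p\le2.
\end{equation}

\begin{Lemma}\label{LGT}
Let $0\le\rho\in L_\infty(0,1)$. Define $G_\rho1=0$ and $G_\rho e^{2\pi ilx}=\sqrt{\rho(x)}\,|2\pi l|^{-\mm}e^{2\pi ilx}$ for $l\ne0$. Then
$$
\frac{\langle\rho^{1/2\mm}\rangle}{\sin\frac\pi{2\mm}}-C\log(2+\langle\rho\rangle)\le\cF(G_\rho)\le\frac{\langle\rho\rangle^{1/2\mm}}{\sin\frac\pi{2\mm}}.
$$
\end{Lemma}

\textbf{Proof.} For $r\ge0$, comparison with the integral gives
$$
0\le\frac{r^{1/2\mm}}{\sin\frac\pi{2\mm}}-\sum_{l\ne0}\log(1+r|2\pi l|^{-2\mm})\le C\log(2+r).
$$
The upper bound of the lemma follows from Hadamard's inequality in the Fourier basis.

For the lower bound let $\Lambda$ be the multiplier $\Lambda_l=\max(1,|2\pi l|)^{2\mm}$. Then
$$
\cF(G_\rho)+\log(1+\langle\rho\rangle)\ge\cF(\sqrt\rho\,\Lambda^{-1/2})=\int_0^\infty{\rm Tr}\big(e^{-u\Lambda}-e^{-u(\Lambda+\rho)}\big)\frac{du}u.
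$$
To check the equality, replace $\rho$ by $\tau\rho$. Both sides vanish at $\tau=0$ and have the derivative ${\rm Tr}\,\rho(\Lambda+\tau\rho)^{-1}$.

The Golden--Thompson inequality, see \cite[Ch.~8]{Si}, gives
$$
{\rm Tr}\,e^{-u(\Lambda+\rho)}\le{\rm Tr}\,e^{-u\Lambda}e^{-u\rho}=\sum_le^{-u\Lambda_l}\langle e^{-u\rho}\rangle.
$$
By Frullani's formula, the integral above is at least $\sum_l\langle\log(1+\rho/\Lambda_l)\rangle$. It remains to use the first display and Jensen's inequality $\langle\log(2+\rho)\rangle\le\log(2+\langle\rho\rangle)$.
\hfill$\square$

\subsection{Regular variation}

The following facts can be found in \cite[Sections 1.5 and 1.7]{BGT}. If $\Phi$ varies regularly with index greater than $\alpha$, then for all sufficiently large $s$
\begin{equation}\label{Pot}
\Phi(s)(t/s)^\alpha\le C\Phi(t),\qquad t\ge s.
\end{equation}
Integration by parts gives
\begin{equation}\label{St}
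F(t)=\int_0^\infty\frac{2t^2\,\cN(s)}{s(s^2+t^2)}\,ds.
\end{equation}
The derivative of $F$ with respect to $t^2$ is the monotone function $\int(s^2+t^2)^{-1}d\cN(s)$. By the monotone density theorem and Karamata's theorem for Stieltjes transforms, $F$ varies regularly with index $1/\mm\in(0,2)$ if and only if $\cN$ does. In this case
\begin{equation}\label{Taub}
F(t)\sim\frac{\pi}{\sin\frac\pi{2\mm}}\,\cN(t).
\end{equation}

\end{document}
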